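\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.25in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{A Short Proof of the Generic Failure\\ of Complete Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaji, Kandori, and Yamamoto proved that a Bayesian who sets the regressor of a
Gaussian linear regression by a smooth, transversal function of the posterior
almost surely ends with a wrong slope estimate. We give a short, self-contained
proof of their theorem under the same hypotheses. One supermartingale, built
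from the minimum of two explicit functions, shows that slope precision, if it
diverges, grows at least like \(t^{3/5}\). But estimates that accurate hold the
actions so close to their limit that slope precision is \(O(t^{2/5}\log t)\).
Hence it cannot diverge.
\end{abstract}

\section{Introduction}\label{sec:introduction}
In the regression
\[
 y_t=\alpha+\beta x_t+\varepsilon_t,
\]
dispersion in the regressor makes the slope estimate accurate. If the regressor
is a smooth function of the current estimates, there is also an effect in the
other direction, since accurate estimates leave the regressor with little
dispersion. Can the two effects balance at a rate that reveals the slope?

\citet{kky1}, henceforth KKY, show that in general they cannot. Let \(h(a,b)\)
be the action that a Bayesian decision maker would take if certain that the
parameter is \((a,b)\). Their main theorem (Theorem~5 there) rules out complete
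learning, almost surely under a Gaussian prior, wherever the decision rule is
smooth and satisfies the \textit{transversality condition} \(h_b\ne h\,h_a\),
and wherever it is locally constant.

We prove that theorem in two steps. Write \(V_t\) for the posterior precision of
the slope, and let \(Z_t\) be the gap between the next action and the average
past action, multiplied by roughly \(t/V_t\). The first step shows that
\(Z_t=O(t^{1/5})\) on complete learning, which forces \(V_t\) to be at least of
order \(t^{3/5}\). The second step notes that the actions are then within
\(O(t^{-3/10}\sqrt{\log t})\) of their limit, and so generate only
\(V_t=O(t^{2/5}\log t)\).

The only earlier proof we know is that of KKY, in their Appendices~A and~C and
the nine subsections of their Supplement~S3. They show that \(Z_t\) is bounded.
For this they center \(Z_t\) at a moving point, which is extended and then
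mollified with a state-dependent bandwidth, and they derive a normal form for
the centered process. A weighted supermartingale gives a growth rate for
\(V_t\), and a second supermartingale turns that rate into boundedness.

Two observations shorten the argument. First, centering is needed only when
\(Z_t\) is moderate, while the motion of the center is harmful only when
\(Z_t\) is large. Taking the minimum of a centered and an uncentered function
therefore removes the mollifier and the normal form. Second, the accuracy of
the estimates already contradicts fast growth of \(V_t\). So a crude bound on
\(Z_t\) is enough, and the second supermartingale is not needed. We also set our
process to zero when the state leaves the region of smoothness, which avoids
continuing the rule beyond that region.

Several ingredients are due to KKY, and we prove them again here. These are the
variable \(Z_t\) with its recursion and its center, the use of a fractional
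Gaussian moment, the summation of the decrements of \(1/V_t\), and the treatment
of locally constant rules. Fractional powers are an established tool for
recursions with multiplicative noise \citep[e.g.,][]{abr2009}. Taking minima of
supermartingales is classical, as is absorbing a summable drift into a
supermartingale \citep{rs1971}. The trade-off between dispersion and accuracy
in our second step is familiar from dynamic pricing \citep{dbz2014,kz2014}.
Earlier results in which certainty-equivalent rules fail to learn with positive
probability include \citet{lr1982}, \citet{dbz2014} and \citet{kz2018}.

Section~\ref{sec:model} recalls the model in the notation of KKY.
Section~\ref{sec:results} states the theorem and the one estimate on which it
rests. Appendices~\ref{app:posterior} and~\ref{app:global} contain the whole
proof. Appendix~\ref{app:weaker}, which the theorem does not use, relaxes the
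smoothness hypothesis.

\section{Model}\label{sec:model}
Actions lie in a compact interval \(X\). The action \(x_t\) at date \(t\ge1\)
yields the outcome \(y_t=\alpha+\beta x_t+\varepsilon_t\), where the shocks are
i.i.d.\ \(N(0,1)\). The parameter \(\vartheta=(\alpha,\beta)\) is independent of
the shocks and has a nondegenerate Gaussian prior \(\mu\). Each action is a
Borel function of earlier outcomes, so \(x_{t+1}\) is measurable with respect to
\(\mathcal F_t=\sigma(y_1,\dots,y_t)\).

\subsection{Posterior beliefs}
We use Bayes' rule for linear Gaussian models \citep[Theorem~4.4.1]{m2012} in
the following form. Given \(\mathcal F_t\), the parameter has law
\(N(m_t,\Sigma_t)\), where \(m_t=(a_t,b_t)^\top\). With \(z_t=(1,x_{t+1})^\top\)
and \(\sigma_t^2=1+z_t^\top\Sigma_tz_t\), the standardized prediction error
\(\eta_{t+1}=(y_{t+1}-z_t^\top m_t)/\sigma_t\) is \(N(0,1)\) and independent of
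\(\mathcal F_t\), and
\begin{equation}\label{eq:bayes}
 \Sigma_{t+1}^{-1}=\Sigma_t^{-1}+z_tz_t^\top,\qquad
 m_{t+1}=m_t+\sigma_t^{-1}\Sigma_tz_t\,\eta_{t+1}.
\end{equation}
Define \(\bar x_t\) and the positive numbers \(u_t=1/A_t\) and \(w_t=1/V_t\) by
\begin{equation}\label{eq:sigma}
 \Sigma_t=\begin{pmatrix}u_t+\bar x_t^2w_t&-\bar x_tw_t\\-\bar x_tw_t&w_t\end{pmatrix},
 \qquad
 \Sigma_t^{-1}=\begin{pmatrix}A_t&A_t\bar x_t\\A_t\bar x_t&A_t\bar x_t^2+V_t\end{pmatrix}.
\end{equation}
In terms of the \textit{action gap} \(D_t=x_{t+1}-\bar x_t\), the first equation
in \eqref{eq:bayes} reads
\begin{equation}\label{eq:design}
 A_{t+1}=A_t+1,\qquad
 \bar x_{t+1}=\bar x_t+\frac{D_t}{A_{t+1}},\qquad
 V_{t+1}=V_t+\frac{D_t^2}{1+u_t}.
\end{equation}
Thus \(\bar x_t=(A_0\bar x_0+\sum_{j\le t}x_j)/(A_0+t)\) is an \textit{average
action}. It is bounded, and its limit points lie in \(X\). The \textit{slope
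precision} \(V_t\) increases to a limit \(V_\infty\le\infty\). Evaluating the
quadratic form \(\Sigma_t^{-1}=\Sigma_0^{-1}+\sum_{j<t}z_jz_j^\top\) at
\((-x,1)\) gives
\begin{equation}\label{eq:dispersion}
 V_t\le V_t+A_t(\bar x_t-x)^2
 =V_0+A_0(\bar x_0-x)^2+\sum_{j=1}^t(x_j-x)^2\qquad(x\in\R).
\end{equation}

The \textit{normalized gap} is \(Z_t=A_tD_t/V_t\), so that \(u_tZ_t=w_tD_t\).
Equations \eqref{eq:bayes}--\eqref{eq:design} give
\(\sigma_t^2=1+u_t+w_tD_t^2\) and
\begin{equation}\label{eq:increments}
 m_{t+1}-m_t=\frac{u_t}{\sigma_t}
 \begin{pmatrix}1-\bar x_tZ_t\\Z_t\end{pmatrix}\eta_{t+1},
 \qquad
 0\le w_t-w_{t+1}\le u_t^2Z_t^2.
\end{equation}

\subsection{Decision rules}
The \textit{posterior state} is \(s_t=(a_t,b_t,u_t,\bar x_t,w_t)\), and a point
\((a,b,u,\bar x,w)\) of \(\R^5\) is \textit{feasible} if \(u,w>0\). Actions are
given by \(x_{t+1}=\psi(s_t)\), where the \textit{decision rule} \(\psi\) is a
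Borel map from feasible states to \(X\). We write \(\Psi(a,b,\Sigma)\) for the
same rule as a function of the mean and the covariance matrix.

Every variable above is then a Borel function of \(\vartheta\) and the shocks.
Their joint law is \(P=P^{\mu,\psi}\), to which all probability statements refer
unless we say otherwise. The law \(P^\psi_\vartheta\) holds the true parameter
fixed at \(\vartheta\), while the decision maker still starts from \(\mu\).

A map \(h\) from an open subset of \(\R^2\) to \(X\) is a
\textit{complete-information limit} of \(\psi\) if \(\psi(s)\to h(a,b)\) whenever
feasible states \(s\) tend to \((a,b,0,\bar x,0)\), with \((a,b)\) in that subset
and \(\bar x\in X\). Where such an \(h\) exists, put
\[
 s^\star(\vartheta)=(\alpha,\beta,0,h(\vartheta),0).
\]

\subsection{Complete learning}
Let \(\mathcal W=\{V_\infty<\infty,\ b_t\to b_\infty\ne\beta\}\). Let
\(\mathcal L\) be the event that \(a_t\), \(b_t\) and \(\bar x_t\) have finite
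limits, \(x_t\to\bar x_\infty\), and
\(a_\infty+b_\infty\bar x_\infty=\alpha+\beta\bar x_\infty\). The next lemma
reduces the question of learning to whether \(V_\infty\) is finite. Throughout,
\(O(\cdot)\) refers to \(t\to\infty\), with a constant that may depend on the
path. Appendix~\ref{app:posterior} has the proof.

\begin{lemma}[Posterior limits]\label{lem:limits}
Under any decision rule, the following hold almost surely.
\begin{enumerate}[label=\textup{(\roman*)},ref=(\roman*)]
\item\label{lim:rate}
\(\lVert m_t-\vartheta\rVert^2=O((u_t+w_t)\log t)\).
\item\label{lim:infinite}
If \(V_\infty=\infty\) and \(\psi\) has a complete-information limit near
\(\vartheta\), then \(s_t\to s^\star(\vartheta)\).
\item\label{lim:finite}
If \(V_\infty<\infty\), then \(\mathcal W\cap\mathcal L\) occurs.
\end{enumerate}
\end{lemma}

\section{Main Results}\label{sec:results}

\subsection{Generic failure of complete learning}
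The hypotheses are those of Definition~4 in KKY. Write \(\mathbb S\) for the
space of symmetric \(2\times2\) matrices.

\begin{definition}[Regular parameters]\label{def:regular}
The set \(\Theta^T_\psi\) of \textit{interior regular} parameters consists of
those \(\vartheta\) for which \(\Psi\) extends, near \((\vartheta,0)\) in
\(\R^2\times\mathbb S\), to a \(C^1\) function \(\widetilde\Psi\) with locally
Lipschitz derivatives, and \(h=\widetilde\Psi(\cdot,\cdot,0)\) has
\(h_b\ne h\,h_a\) at \(\vartheta\).

The set \(\Theta^C_\psi\) of \textit{locally constant} parameters consists of
those \(\vartheta\) near which \(\psi\) has a complete-information limit, and for
which there is \(e\in X\) with \(\psi=e\) at all feasible states near
\((\alpha,\beta,0,e,0)\). Put \(\Theta_\psi=\Theta^T_\psi\cup\Theta^C_\psi\).
\end{definition}

Both conditions persist under small changes of \(\vartheta\), so both sets are
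open. In the first case \(h\) is a complete-information limit near
\(\vartheta\), because the covariance in \eqref{eq:sigma} is a polynomial in the
state that vanishes at \(u=w=0\).

\begin{theorem}[Generic failure of complete learning; KKY, Theorem~5]\label{thm:global}
Let \(\psi\) be a decision rule and \(\mu\) a nondegenerate Gaussian prior. Then
\begin{equation}\label{eq:main}
 P^{\mu,\psi}(V_t\to\infty,\ \vartheta\in\Theta_\psi)=0.
\end{equation}
Moreover, for \(\mathcal E=\mathcal W\) and for
\(\mathcal E=\mathcal W\cap\mathcal L\), we have
\(P^{\mu,\psi}(\mathcal E,\ \vartheta\in B)=\mu(B)\) for each Borel set
\(B\subseteq\Theta_\psi\), and \(P^\psi_\vartheta(\mathcal E)=1\) for
Lebesgue-almost every \(\vartheta\in\Theta_\psi\).
\end{theorem}

Appendix~\ref{app:global} derives the theorem from Lemma~\ref{lem:limits} and
the one-step estimate that we state next.

\subsection{Slow growth of the normalized gap}\label{sec:drift}
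Fix \(\vartheta^\circ\in\Theta^T_\psi\). Composing \(\widetilde\Psi\) with
\eqref{eq:sigma} extends \(\psi\) to a neighborhood of
\(s^\circ=s^\star(\vartheta^\circ)\) in \(\R^5\), and we keep the name \(\psi\)
for the extension. Put \(g=\psi_b-\bar x\psi_a\). Transversality says that
\(g(s^\circ)\ne0\). So there is a closed ball \(\mathcal N_0\) about \(s^\circ\),
of radius at most one, on which
\begin{equation}\label{eq:ball}
 \nabla\psi\text{ is Lipschitz},\qquad g\ne0,\qquad
 \psi(a,b,0,\bar x,0)=h(a,b).
\end{equation}
The function \(c=\psi_a/g\) is Lipschitz on \(\mathcal N_0\). Fix \(M\ge1\) with
\(\lvert c\rvert\le M\) there, fix \(\nu\in(0,1)\), and for
\(s_t\in\mathcal N_0\) define
\begin{equation}\label{eq:L}
 L_t=\min\bigl\{\,2\lvert Z_t+c(s_t)\rvert^\nu,\ \ \lvert Z_t\rvert^\nu+4M^\nu\bigr\}.
\end{equation}
Set \(L_t=0\) when \(s_t\notin\mathcal N_0\).

\begin{proposition}[One-step estimate]\label{prop:drift}
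There are an open ball \(\mathcal N\subseteq\mathcal N_0\) about \(s^\circ\) and
a constant \(K\) such that, for every \(t\),
\[
 E\bigl[L_{t+1}\one_{\{s_{t+1}\in\mathcal N\}}\bigm|\mathcal F_t\bigr]
 \le L_t+Ku_t^\nu\qquad\text{on }\{s_t\in\mathcal N\}.
\]
\end{proposition}

The intuition for \eqref{eq:L} is as follows. To first order, the increment of
\(Z_t\) is \(w_tg(s_t)(Z_t+c(s_t))\eta_{t+1}\). So \(Z_t+c(s_t)\) is multiplied
by a random factor with mean one, and a concave power of it falls on average.
But the center also moves, by an amount of order \(u_t(1+\lvert Z_t\rvert)\),
which is too much when \(\lvert Z_t\rvert\) is large. In that range, however,
\(Z_t+c(s_t)\) is comparable to \(Z_t\). Then \(Z_t\) itself evolves
multiplicatively, and the center can be dropped. The minimum switches between
the two descriptions at no cost, because tomorrow's minimum is at most
tomorrow's value of the term that is smaller today.

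\subsection{Weaker smoothness}
KKY also prove a version of the theorem in which smoothness is imposed in the
state coordinates (their Theorem~C.2), and their Supplement~S3 allows H\"older
derivatives with exponent above \(6/7\). The same function \eqref{eq:L} handles
either relaxation, as Appendix~\ref{app:weaker} verifies.

\begin{proposition}[Two relaxations]\label{prop:weaker}
Theorem~\ref{thm:global} remains true if interior regularity of \(\vartheta\) is
replaced by either of the following conditions.
\begin{enumerate}[label=\textup{(\roman*)},ref=(\roman*)]
\item\label{weak:state}
The rule has a complete-information limit near \(\vartheta\), it extends near
\(s^\star(\vartheta)\) in \(\R^5\) to a \(C^1\) function with locally Lipschitz
derivatives, and \(g(s^\star(\vartheta))\ne0\).
\item\label{weak:holder}
The condition in Definition~\ref{def:regular} holds with derivatives that are
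only locally H\"older, with an exponent \(\tau\in(3/4,1)\).
\end{enumerate}
\end{proposition}

\section{Conclusion}
Under transversality, learning that never stops must be fast, and under
smoothness, fast learning destroys the dispersion that it needs. These two facts
prove the theorem of KKY. We have not revisited their separate theorem on local
persistence. Nor have we treated policies that only approximate a smooth rule,
which their Supplement~S3 also covers for use in \citet{kky2}.

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\section{Posterior foundations}\label{app:posterior}
We use two facts about martingales. An \(L^2\)-bounded martingale and a
nonnegative supermartingale each converge almost surely to a finite limit
\citep[Theorems~4.4.6 and~4.2.12]{d2019}.

\begin{proof}[Proof of Lemma~\ref{lem:limits}]
Put \(\xi_t=\alpha-a_t+(\beta-b_t)\bar x_t\). By \eqref{eq:sigma}, both
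\(\xi_t/\sqrt{u_t}\) and \(\zeta_t=(\beta-b_t)/\sqrt{w_t}\) are standard normal
for each \(t\).

\emph{Part~\ref{lim:rate}.} A standard normal variable exceeds
\(2\sqrt{\log t}\) in absolute value with probability at most \(2t^{-2}\). By the
Borel--Cantelli lemma, almost surely \(\xi_t^2=O(u_t\log t)\) and
\((\beta-b_t)^2=O(w_t\log t)\). The claim follows because \(\bar x_t\) is
bounded.

\emph{Part~\ref{lim:infinite}.} The martingale \(m_t=E[\vartheta\mid\mathcal F_t]\)
is \(L^2\)-bounded, so it converges. By Fatou's lemma,
\(\liminf_t\zeta_t^2<\infty\) almost surely. Hence \(b_\infty=\beta\) when
\(w_t\to0\), and then \(\xi_t\to0\) gives \(a_\infty=\alpha\). Every subsequence
of \((\bar x_t)\) has a further subsequence with a limit in \(X\), along which
\(x_{t+1}=\psi(s_t)\to h(\vartheta)\). So \(x_t\to h(\vartheta)\), and the
averages \(\bar x_t\) have the same limit.

\emph{Part~\ref{lim:finite}.} If \(V_\infty<\infty\), then \eqref{eq:design}
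gives \(\sum_tD_t^2<\infty\), so \(\sum_t\lvert D_t\rvert/A_{t+1}<\infty\) by
Cauchy--Schwarz. Thus \(\bar x_t\) converges, and \(x_{t+1}=\bar x_t+D_t\) has
the same limit. Since \(m_t\) converges and \(\xi_t\to0\), the event
\(\mathcal L\) occurs. If in addition \(b_\infty=\beta\), then \(\zeta_t\to0\).
This has probability zero, because
\(P(\zeta_t\to0)\le\liminf_tP(\lvert\zeta_t\rvert<\epsilon)\le\epsilon\) for
every \(\epsilon>0\).
\end{proof}

\section{Proof of generic failure}\label{app:global}

\subsection{The one-step estimate}

\begin{lemma}[A fractional moment]\label{lem:moment}
Let \(\nu\in(0,1)\) and \(\eta\sim N(0,1)\). There is a constant \(C_\nu\) such
that, for all \(\lambda\in\R\) and \(\rho\ge0\),
\[
 E\bigl[\bigl(\lvert1+\lambda\eta\rvert+\rho(1+\eta^2)\bigr)^\nu\bigr]
 \le1-\tfrac12\nu(1-\nu)\lambda^2+C_\nu(\lvert\lambda\rvert^3+\rho).
\]
\end{lemma}

\begin{proof}
There is a constant \(C\) such that, for all \(y\in\R\) and \(d\ge0\),
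\[
 (\lvert1+y\rvert+d)^\nu\le1+\nu y-\tfrac12\nu(1-\nu)y^2+C(\lvert y\rvert^3+d).
\]
For \(\lvert y\rvert\le1/2\), this follows from Taylor's theorem and the
Lipschitz continuity of \(x^\nu\) on \([1/2,\infty)\). For
\(\lvert y\rvert>1/2\), the left side is at most \(1+\lvert y\rvert+d\), and
both \(\lvert y\rvert\) and \(y^2\) are at most \(4\lvert y\rvert^3\). Put
\(y=\lambda\eta\) and \(d=\rho(1+\eta^2)\), and take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drift}]
Let \(\mathcal N\) have radius \(\delta\), to be chosen at the end. The letter
\(C\) denotes positive constants that depend only on \(\psi\), \(\mathcal N_0\),
\(M\) and \(\nu\), and not on \(\delta\). Drop the subscript \(t\), mark date
\(t+1\) by a superscript \(+\), and write \(\eta=\eta_{t+1}\), \(c=c(s)\) and
\(c^+=c(s^+)\). Suppose that \(s,s^+\in\mathcal N\). Then \(u,w<\delta\). Also
\(\lvert D\rvert\le C\delta\), since \(D=\psi(s)-\bar x\) vanishes at
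\(s^\circ\). In particular \(1\le\sigma\le C\) and
\(u\lvert Z\rvert=w\lvert D\rvert\le C\).

\emph{The recursion.} By \eqref{eq:design} and \eqref{eq:increments},
\[
 \lvert u^+-u\rvert\le u^2,\qquad
 \lvert\bar x^+-\bar x\rvert\le u\lvert D\rvert,\qquad
 \lvert w^+-w\rvert\le u^2Z^2,
\]
and, including the increment of the mean,
\begin{equation}\label{eq:step}
 \lVert s^+-s\rVert\le Cu(1+\lvert Z\rvert)(1+\lvert\eta\rvert).
\end{equation}
By \eqref{eq:ball}, \(\psi_{\bar x}\) vanishes where \(u=w=0\), so
\(\lvert\psi_{\bar x}(s)\rvert\le C(u+w)\) and
\(\lvert\psi_{\bar x}(s)(\bar x^+-\bar x)\rvert\le Cu^2(1+\lvert Z\rvert)\).
Thus, in the Taylor expansion of \(\psi\) at \(s\), the linear terms in \(u\),
\(\bar x\) and \(w\) are bounded by \(Cu^2(1+Z^2)\). The linear term in the mean
is \((u/\sigma)(\psi_a+gZ)\eta\) by \eqref{eq:increments}, and the remainder is
bounded by \(C\lVert s^+-s\rVert^2\). Hence
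\[
 \Bigl\lvert\psi(s^+)-\psi(s)-\frac{ug}{\sigma}(Z+c)\eta\Bigr\rvert
 \le Cu^2(1+Z^2)(1+\eta^2).
\]
By \eqref{eq:design}, \(A^+D^+=AD+A^+(\psi(s^+)-\psi(s))\). Dividing by \(V^+\)
gives
\begin{equation}\label{eq:recursion}
 Z^+=\chi\,\bigl[Z+\lambda(Z+c)\eta+R\bigr],\qquad
 \lvert R\rvert\le Cuw(1+Z^2)(1+\eta^2),
\end{equation}
where \(\chi=V/V^+\) and \(\lambda=(1+u)wg/\sigma\) are
\(\mathcal F_t\)-measurable. Here \(0\le1-\chi\le wD^2=uZD\). Since \(g\) is
bounded away from zero on \(\mathcal N_0\), we also have
\(w/C\le\lvert\lambda\rvert\le Cw\).

We now distinguish which term attains the minimum in \eqref{eq:L} at date
\(t\). This is determined by \(\mathcal F_t\). Subadditivity of \(x^\nu\) gives
\begin{equation}\label{eq:subadd}
 \lvert Z\rvert^\nu-M^\nu\le\lvert Z+c\rvert^\nu\le\lvert Z\rvert^\nu+M^\nu.
\end{equation}

\emph{The centered case.} If \(L=2\lvert Z+c\rvert^\nu\), then
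\eqref{eq:subadd} gives \(\lvert Z\rvert^\nu\le6M^\nu\), so
\(\lvert Z\rvert\le C\). Then \(1-\chi\le Cu\), and \eqref{eq:recursion} and
\eqref{eq:step} bound both \(\lvert R\rvert\) and \(\lvert c^+-c\rvert\) by
\(Cu(1+\eta^2)\). Therefore
\[
 \lvert Z^++c^+\rvert\le\lvert Z+c\rvert\,\lvert1+\lambda\eta\rvert+Cu(1+\eta^2).
\]
Since \(L^+\le2\lvert Z^++c^+\rvert^\nu\), we obtain
\begin{equation}\label{eq:near}
 L^+\le L\,\lvert1+\lambda\eta\rvert^\nu+Cu^\nu(1+\eta^2).
\end{equation}

\emph{The uncentered case.} Otherwise \(L=\lvert Z\rvert^\nu+4M^\nu\), and
\eqref{eq:subadd} gives \(\lvert Z\rvert^\nu\ge2M^\nu\), so
\(\lvert Z\rvert\ge2M\ge2\). Then \(\lambda'=\lambda(1+c/Z)\) also satisfies
\(w/C\le\lvert\lambda'\rvert\le Cw\). Moreover,
\[
 uw(1+Z^2)\le2uwZ^2=2w^2\lvert D\rvert\,\lvert Z\rvert\le C\delta w^2\lvert Z\rvert.
\]
Since \(0<\chi\le1\) and \(L^+\le\lvert Z^+\rvert^\nu+4M^\nu\),
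\eqref{eq:recursion} gives
\begin{equation}\label{eq:far}
 L^+\le\lvert Z\rvert^\nu
 \bigl(\lvert1+\lambda'\eta\rvert+C\delta w^2(1+\eta^2)\bigr)^\nu+4M^\nu.
\end{equation}

\emph{Expectations.} The right sides of \eqref{eq:near} and \eqref{eq:far} are
nonnegative for every \(\eta\). So, in their respective cases, they bound
\(L^+\one_{\{s^+\in\mathcal N\}}\) whether or not \(s^+\in\mathcal N\). By
Lemma~\ref{lem:moment} and \(w<\delta\), the factors multiplying \(L\) in
\eqref{eq:near} and \(\lvert Z\rvert^\nu\) in \eqref{eq:far} have conditional
means at most \(1-w^2/C+C\delta w^2\). Choose \(\delta\) so small that this is at
most one. In both cases the conditional mean of
\(L^+\one_{\{s^+\in\mathcal N\}}\) is then at most \(L+Cu^\nu\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}

\begin{proof}
Fix \(\vartheta^\circ\in\Theta^T_\psi\), and take \(\mathcal N\) and \(K\) from
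Proposition~\ref{prop:drift} with \(\nu=9/10\). The parameters \(\vartheta\) with
\(s^\star(\vartheta)\in\mathcal N\) include an open neighborhood \(U\) of
\(\vartheta^\circ\). We first show that
\(F=\{V_\infty=\infty,\ \vartheta\in U\}\) is null.

\emph{Learning must be fast.} Fix an integer \(N\). For \(t\ge N\), let \(G_t\)
be the event that \(s_N,\dots,s_t\) all lie in \(\mathcal N\), and put
\[
 S_t=u_t^{\nu/5}L_t\one_{G_t}+K\sum_{j\ge t}u_j^{6\nu/5}.
\]
The series is deterministic and finite, because \(u_j=1/(A_0+j)\) and
\(6\nu/5>1\). The variable \(S_N\) is bounded, because
\(\lvert Z_N\rvert\le A_N\lvert D_N\rvert/V_0\). Since \(u_{t+1}\le u_t\),
Proposition~\ref{prop:drift} shows that \((S_t)\) is a nonnegative
supermartingale, so its paths are almost surely bounded. By
\eqref{eq:subadd}, \(L_t\ge\lvert Z_t\rvert^\nu-M^\nu\) on \(G_t\). Hence
\(Z_t=O(t^{1/5})\) almost surely on \(\bigcap_{t\ge N}G_t\).

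By Lemma~\ref{lem:limits}\ref{lim:infinite}, almost every path in \(F\) lies in
this intersection for some \(N\). On such a path \(w_t\to0\), so
\eqref{eq:increments} gives
\begin{equation}\label{eq:fast}
 w_t=\sum_{j\ge t}(w_j-w_{j+1})\le\sum_{j\ge t}u_j^2Z_j^2=O(t^{-3/5}).
\end{equation}

\emph{Learning cannot be fast.} On the same path, \(s_t\) and
\((\alpha,\beta,0,\bar x_t,0)\) both tend to \(s^\star(\vartheta)\in\mathcal N\).
The rule is Lipschitz on \(\mathcal N\), and by \eqref{eq:ball} its values at
these two points are eventually \(x_{t+1}\) and \(h(\vartheta)\). So
Lemma~\ref{lem:limits}\ref{lim:rate} and \eqref{eq:fast} give
\[
 (x_{t+1}-h(\vartheta))^2
 =O\bigl(\lVert m_t-\vartheta\rVert^2+u_t^2+w_t^2\bigr)=O(t^{-3/5}\log t).
\]
By \eqref{eq:dispersion} with \(x=h(\vartheta)\), we get
\(V_t=O(t^{2/5}\log t)\). Together with \eqref{eq:fast}, this yields
\[
 1=V_tw_t=O(t^{-1/5}\log t),
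\]
which is impossible. Hence \(P(F)=0\). Countably many of the sets \(U\) cover
\(\Theta^T_\psi\), so \(P(V_\infty=\infty,\ \vartheta\in\Theta^T_\psi)=0\).

\emph{Locally constant parameters.} Let \(\vartheta\in\Theta^C_\psi\), with
constant action \(e\). Approaching \((\alpha,\beta,0,e,0)\) by feasible states
shows that \(h(\vartheta)=e\). By Lemma~\ref{lem:limits}\ref{lim:infinite},
almost every path with \(V_\infty=\infty\) and \(\vartheta\in\Theta^C_\psi\)
therefore has \(x_t=e\) for all large \(t\). Then \eqref{eq:dispersion} with
\(x=e\) bounds \(V_t\), a contradiction. This proves \eqref{eq:main}.

\emph{The remaining assertions.} By \eqref{eq:main} and
Lemma~\ref{lem:limits}\ref{lim:finite}, the event
\(\{\vartheta\in\Theta_\psi\}\setminus\mathcal E\) is null for either choice of
\(\mathcal E\). This gives \(P(\mathcal E,\ \vartheta\in B)=\mu(B)\). By Fubini's
theorem, it also gives \(P^\psi_\vartheta(\mathcal E)=1\) for \(\mu\)-almost every
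\(\vartheta\in\Theta_\psi\). Since \(\mu\) has a positive density, the exceptional
set is Lebesgue-null.
\end{proof}

\section{Proof of the two relaxations}\label{app:weaker}

\begin{proof}[Proof of Proposition~\ref{prop:weaker}]
\emph{Part~\ref{weak:state}.} Appendix~\ref{app:global} uses interior regularity
only through the complete-information limit and \eqref{eq:ball}. Only the
identity in \eqref{eq:ball} needs checking, and we argue as KKY do. By
continuity it holds near \(s^\circ\) whenever \(\bar x\in X\). Taking
\(\bar x=h(\vartheta^\circ)\) shows that \(h\) is \(C^1\) near
\(\vartheta^\circ\), with a nonzero gradient because \(g(s^\circ)\ne0\). As \(h\)
takes values in \(X\), the point \(h(\vartheta^\circ)\) is interior to \(X\). So
the identity holds on a small ball. The condition also holds at nearby
parameters, so it defines an open set.

\emph{Part~\ref{weak:holder}.} Now \(\nabla\psi\) and \(c\) are \(\tau\)-H\"older
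on \(\mathcal N_0\). The chain rule and \eqref{eq:sigma} give
\(\lvert\psi_{\bar x}\rvert\le Cw\) at feasible states there. The Taylor
remainder is at most \(C\lVert s^+-s\rVert^{1+\tau}\), so \eqref{eq:recursion}
holds with
\[
 \lvert R\rvert\le Cwu^\tau(1+\lvert Z\rvert)^{1+\tau}(1+\eta^2).
\]
In the centered case, \eqref{eq:near} follows with \(u^{\tau\nu}\) in place of
\(u^\nu\). In the uncentered case,
\(\lvert R\rvert\le\rho\lvert Z\rvert(1+\eta^2)\) with
\[
 \rho=Cw^{1+\tau}\lvert D\rvert^\tau\le C\delta^{3\tau/2-1}(w^2+wD^2),
\]
because \((D^2/w)^{\tau/2}\le1+D^2/w\). We now keep the factor
\(\chi^\nu\le\exp(-wD^2/C)\), which \eqref{eq:far} discarded. By
Lemma~\ref{lem:moment}, the multiplier of \(\lvert Z\rvert^\nu\) has conditional
mean at most
\[
 \exp\bigl\{(C\delta^{3\tau/2-1}-1/C)(w^2+wD^2)\bigr\},
\]
which is at most one for small \(\delta\). Thus Proposition~\ref{prop:drift}
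holds with \(Ku_t^{\tau\nu}\) in place of \(Ku_t^\nu\).

Since \(\tau>3/4\), we can choose \(q\in(0,1/4)\) and \(\nu\in(0,1)\) with
\(\nu(q+\tau)>1\). The supermartingale
\(u_t^{q\nu}L_t\one_{G_t}+K\sum_{j\ge t}u_j^{\nu(q+\tau)}\) gives \(Z_t=O(t^q)\)
almost surely on \(F\). As before, it follows that \(w_t=O(t^{2q-1})\) and
\(V_t=O(t^{2q}\log t)\), which contradicts \(V_tw_t=1\). The rest of the proof is
unchanged.
\end{proof}

\end{document}
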